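\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\calM{\mathcal{M}} \def\calF{\mathcal{F}} \def\calC{\mathcal{C}}
\def\pp{\mathbf{p}} \def\qq{\mathbf{q}} \def\xx{\mathbf{x}} \def\yy{\mathbf{y}}
\def\zz{\mathbf{z}} \def\ww{\mathbf{w}} \def\rr{\mathbf{r}} \def\one{\mathbf{1}}
\def\eps{\epsilon}
\newtheorem{coro}{Corollary} \newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma} \newtheorem{theo}{Theorem} \newtheorem{prope}{Property}

\begin{document}
\title{Hardness of Arrow-Debreu Equilibria with Additively Separable\\
Utilities at Clearing Error Two Thirds, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $\eps<2/3$ it is PPAD-complete to find an $\eps$-approximate
equilibrium of an exchange market with additively separable, piecewise-linear and concave
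utilities, even if each trader owns one good and wants at most two. The best previous bound
was $\eps<1/3$. We also show that $2/3$ is the exact threshold at which such markets lose the
ability to amplify small changes of income. Hardness nevertheless goes further. With a hard
market in the place of every good, we reach $\eps=2/3$ and, assuming the PCP conjecture for
PPAD (a proof of which was recently announced), a constant strictly above $2/3$. Under the same
assumption, Fisher markets are hard for a constant strictly above $1/3$.
\end{abstract}

\section{Introduction}

In an \emph{exchange market}, traders arrive with endowments of divisible goods. Once prices
are announced, each of them sells what she owns and uses the proceeds to buy a bundle that she
likes best. Arrow and Debreu \cite{AD} proved that, under mild conditions, some prices make the
demand for every good equal to its supply.

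Such prices are hard to find even for simple preferences. Chen, Dai, Du and Teng \cite{CDDT}
considered utilities that are sums of piecewise-linear and concave (PLC) functions, one for each
good. Call a price vector an \emph{$\eps$-approximate equilibrium} if the traders can choose
optimal bundles so that the demand for each good is between $1-\eps$ and $1+\eps$ times its
supply. The main theorem of \cite{CDDT} says that finding one is PPAD-complete for
$\eps=n^{-13}$, where $n$ is the number of goods.

How large can $\eps$ be? The record, $\eps<1/3$, comes from a reduction of Goldberg, Hollender
and Tyrovolas \cite{GHT} for the special case of Fisher markets. They remark:
\begin{quote}
\emph{``Pushing past the 1/3 threshold would require a substantially new idea.''}
\end{quote}

\subsection{Our Contribution}

We prove that the problem for exchange markets is PPAD-complete for every $\eps<2/3$
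(Theorem~\ref{main}). In our markets each trader owns one good and wants at most two, each PLC
function has at most two segments, and the slopes are bounded in terms of $\eps$ alone.

The constant has a simple origin. Suppose that almost $1-\eps$ units of a good with unit supply
are bought by traders who want a fixed quantity of it. If hardly anybody else wants the good,
its price must be nearly zero. An extra $2\eps P$ of spending, however, forces the price up to
about $P$. This rise takes about $(1-\eps)P$ from the fixed-quantity buyers, and gives $P$ to
the owners. The two effects have opposite signs. We make them add up by representing each bit
with two goods, exactly one of which is expensive. A signal is then multiplied by about
$(2-\eps)/(2\eps)$ at each step, and this exceeds $1$ when $\eps<2/3$.

No cleverer amplifier can move this threshold. For $\eps>2/3$, if the money endowments in a
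strongly connected market change by a total of $D$, then the old and the new market have
approximately clearing prices within distance $O(D)$ of each other (Theorem~\ref{stable}).

These nearby prices exist, but they need not be easy to find, and this lets us continue. We
replace every good by a copy of a \emph{price-inflating} market. This is a Fisher market in
which avoiding excess demand requires either overpricing the goods by a factor $g>1$, or solving
a PPAD-hard problem. Either the amplifier gains an extra factor $g$, or one of the copies
reveals a solution. We thus reach $\eps=2/3$ unconditionally, and $\eps=2/3+\gamma$ for a
constant $\gamma>0$ under the PCP conjecture for PPAD. For Fisher markets the same argument
gives $1/3$ and $1/3+\gamma$, which passes the threshold in the quotation above
(Theorem~\ref{beyond}).

We do not settle the whole range. The constant $\gamma$ is inherited from the PCP and is not
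explicit, and the complexity for $2/3+\gamma<\eps<1$ remains open.

\subsection{Related Work}

\subsubsection{Algorithms for Market Equilibria}

Equilibria of exchange markets can be computed in polynomial time for linear utilities
\cite{Jain}, and for PLC utilities when the number of goods is constant \cite{DK}. In Fisher
markets with additively separable PLC utilities, one can clear the market efficiently if buyers
accept half of their optimal utility \cite{GTV}. When bundles must be optimal, no efficient
algorithm for general markets of this kind is known for any constant $\eps<1$; see \cite{GHT}.

\subsubsection{The Complexity of Equilibrium Problems}

The class PPAD is due to Papadimitriou \cite{Pap}. Chen and Teng \cite{CT} and Vazirani and
Yannakakis \cite{VY} extended the hardness result of \cite{CDDT} to Fisher markets, and Chen,
Paparas and Yannakakis \cite{CPY} extended it to non-monotone families of utilities. Rubinstein
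\cite{Rub} obtained hardness for exchange markets with a small unspecified constant $\eps$.
Deligkas, Fearnley, Hollender and Melissourgos used their {\sc Pure-Circuit} problem \cite{PC}
to prove hardness for $\eps<1/11$ \cite{DFHM24} and then for $\eps<1/9$ \cite{DFHM26}, before
\cite{GHT} reached $\eps<1/3$. These three bounds are for Fisher markets, and pass to exchange
markets by a standard reduction \cite{DFHM24}.

We borrow several devices. The inverter, and the use of one good as a unit of account, are taken
from \cite{DFHM24}. Amplifying weak signals to reach the limit of the inverter is the key step of
\cite{GHT}. Transmitting a price through the income of its owner goes back to \cite{CDDT}, and
two-rail encoding is standard in circuit design. Our price-inflating markets are the hard
instances of \cite{DFHM26}, used as a black box.

\section{Preliminaries}

\subsection{Complexity of {\sc Pure-Circuit}}

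An instance of {\sc Pure-Circuit} consists of variables and gates, each gate involving three
distinct variables. Every variable is an output of exactly one gate and an input of exactly one
gate. A solution gives each variable a value in $\{0,1,\bot\}$ so that the following hold.
\begin{enumerate}
\item A NAND gate has two inputs and one output. If some input is $0$, the output is $1$.
If both inputs are $1$, the output is $0$.
\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the
input is in $\{0,1\}$, both outputs are equal to it.
\end{enumerate}

\begin{theo}[\cite{PC}; stated in this form in \cite{DFHM26,GHT}]\label{pure}
{\sc Pure-Circuit} is \emph{PPAD}-complete.
\end{theo}

\subsection{Markets with Additively Separable PLC Utilities}

Trader $T_i$ has an endowment $\ww_i$ and a utility function $u_i(\xx)=\sum_j r_{i,j}(x_j)$.
Each $r_{i,j}$ is a continuous nondecreasing PLC function with $r_{i,j}(0)=0$. We say that $T_i$
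\emph{wants} good $G_j$ if $r_{i,j}\neq 0$, and that she is \emph{strictly monotone} in $G_j$ if
the last slope of $r_{i,j}$ is positive. At prices $\pp$, a bundle is \emph{optimal} for $T_i$
if it maximizes $u_i$ subject to $\pp\cdot\xx\le\pp\cdot\ww_i$. All input numbers are rational.

\begin{defi}[Approximate Equilibria \cite{CDDT}]
A nonnegative vector $\pp\ne\mathbf 0$ is an \emph{$\eps$-approximate equilibrium} if there are
optimal bundles $\xx_i$ with $|\sum_i x_{i,j}-\sum_i w_{i,j}|\le\eps\sum_i w_{i,j}$ for all $j$.
\end{defi}

The \emph{economy graph} has an edge from one trader to another if the first owns some of a
good in which the second is strictly monotone. A market is \emph{strongly connected} if this
graph is.

In a \emph{Fisher market}, every good has supply $1$, and buyer $i$ has a fixed budget $e_i>0$
in place of $\pp\cdot\ww_i$. We always require each buyer to be strictly monotone in some good.
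An $\eps$-approximate equilibrium is again a price vector at which some choice of optimal
bundles puts every demand within $\eps$ of the supply.

Strongly connected markets and Fisher markets have exact equilibria, and finding one is in PPAD
\cite{CDDT,VY}. (Unsold goods of price zero can be given to anyone.) So we only need to prove
hardness.

The \emph{rate} of a segment of $r_{i,j}$ is its slope divided by $p_j$. We use the following
standard \emph{greedy rule}. Suppose that all prices are positive and the trader is strictly
monotone in some good. Then her bundle is optimal if and only if she spends her whole income,
and buys part of a segment only when she has bought all segments of higher rate in full. In
particular, she buys no segment of slope zero. Also, by discarding purchases in order of
increasing rate, one can shrink an optimal bundle to an optimal bundle for any smaller income.

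\subsection{Definition of the Approximate Equilibrium Problems}

Let $\eps$-{\sc Market} be the problem of finding an $\eps$-approximate equilibrium of a strongly
connected market, and let $\eps$-{\sc Fisher} be the same problem for Fisher markets.
As in \cite{CDDT}, a market is \emph{$2$-linear} if each $r_{i,j}$ has at most two segments,
\emph{$\alpha$-bounded} if all slopes of each nonzero $r_{i,j}$ lie in $[1,\alpha]$, and
\emph{$2$-sparse} if each trader owns at most two goods and wants at most two goods.

\begin{theo}[Main]\label{main}
For every constant $0\le\eps<2/3$ there is a constant $\alpha$ such that $\eps$-{\sc Market} is
\emph{PPAD}-complete, even for $2$-linear, $\alpha$-bounded and $2$-sparse markets in which each
trader owns a single good.
\end{theo}

The \emph{PCP conjecture for PPAD} \cite{BPR} asserts that, for some constants
$\eps_0,\delta_0>0$, it is PPAD-hard to satisfy all but a $\delta_0$ fraction of the gates of a
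generalized circuit to within $\eps_0$. A proof is given in the recent preprint \cite{OAI}. We
keep the conjecture as an explicit hypothesis, and use it only through Theorem~\ref{bundles}.

\begin{theo}\label{beyond}
$(2/3)$-{\sc Market} and $(1/3)$-{\sc Fisher} are \emph{PPAD}-complete. If the \emph{PCP}
conjecture for \emph{PPAD} holds, then there is a constant $\gamma>0$ such that
$(2/3+\gamma)$-{\sc Market} and $(1/3+\gamma)$-{\sc Fisher} are \emph{PPAD}-complete. All four
statements hold for $2$-linear markets.
\end{theo}

Our last result explains the role of $2/3$.

\begin{defi}[Markets with Money]
A \emph{market with money} is a strongly connected market with a distinguished good $G_0$,
called \emph{money}, which some trader owns and in which some trader is strictly monotone. All
other goods have supply $1$. A price vector with $p_0=1$ is \emph{$\eps$-clearing} if, for some
choice of optimal bundles, the demand for every good other than money lies in $[1-\eps,1+\eps]$.
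\end{defi}

In such a market every $\eps$-approximate equilibrium has $p_0>0$, since otherwise some trader
has no optimal bundle. So it is $\eps$-clearing after rescaling. If two markets with money
differ only in the endowments of money, we call $D=\sum_i|w_{i,0}-w'_{i,0}|$ their
\emph{distance}. The following theorem is proved in Appendix~\ref{app}.

\begin{theo}\label{stable}
If $2/3<\eps<1$, then any two markets with money at distance $D$ have respective
$\eps$-clearing vectors $\pp$ and $\pp'$ with $\|\pp-\pp'\|_1\le 2D/(3\eps-2)$.
If $0\le\eps<2/3$, then there are pairs of markets with money at arbitrarily small distance
for which all such $\pp$ and $\pp'$ satisfy $\|\pp-\pp'\|_1\ge 1/2$.
\end{theo}

\section{A Price-Inflating Market}\label{inflate}

Let $\calF$ be a Fisher market with $k$ goods and $m$ buyers, with budgets $e_i$ and utility
functions $f_i$. By rescaling, we may assume that $\sum_i e_i=1$ and that all positive slopes
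lie in $[1,\sigma]$, for some $\sigma\ge 1$.

\begin{defi}[Cheap Prices]
Let $g\ge1$. A positive price vector $\qq$ of $\calF$ is \emph{$g$-cheap} if $\sum_j q_j<g$ and
there are optimal bundles $\yy_i$ with $\sum_i\yy_i\le\one$.
\end{defi}

Given $\qq$, the greedy rule describes the optimal bundles by linear constraints. So in
polynomial time we can test whether $\qq$ is $g$-cheap and, if it is, find the bundles $\yy_i$.

Let $\calF_0$ be the market with one good and one buyer, whose utility is $f_1(x)=x$. It has no
$1$-cheap vector, because the demand at a price $q<1$ is $1/q>1$. This market is all we need for
Theorem~\ref{main}, and the reader may wish to take $\calF=\calF_0$ and $g=1$ on a first reading.

For Theorem~\ref{beyond} we need markets in which $g$-cheap vectors are hard to find for some
$g>1$. A \emph{$\delta$-optimal equilibrium} of $\calF$ consists of prices and affordable bundles
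that clear the market exactly, and give every buyer at least $1-\delta$ times her optimal utility.

\begin{theo}[Deligkas-Fearnley-Hollender-Melissourgos \cite{DFHM26}]\label{bundles}
It is \emph{PPAD}-hard to find a $\delta$-optimal equilibrium of a $2$-linear Fisher market when
$1/\delta$ is given in unary as part of the input. If the \emph{PCP} conjecture for \emph{PPAD}
holds, the problem is \emph{PPAD}-hard for some constant $\delta>0$.
\end{theo}

\begin{prope}[Price Inflation]\label{cheap}
From a $(1+\delta)$-cheap vector of $\calF$, one can compute a $\delta$-optimal equilibrium of
$\calF$ in polynomial time.
\end{prope}

\begin{proof}
Let $\qq$ be the vector, with bundles $\yy_i$. Put $Q=\sum_j q_j$ and
$\rr=\one-\sum_i\yy_i\ge\mathbf 0$. Every budget is fully spent, so $\qq\cdot\rr=Q-1$ and
$Q\ge1$. Take the prices $\qq/Q$ and the bundles $\yy_i+e_i\rr$. These bundles sum to $\one$, and
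the $i$th one costs $(e_i+e_i(Q-1))/Q=e_i$. If buyer $i$ can afford $\zz$ at $\qq/Q$, then she
can afford $\zz/Q$ at $\qq$. By monotonicity and concavity,
\[
f_i(\yy_i+e_i\rr)\ge f_i(\yy_i)\ge f_i(\zz/Q)\ge f_i(\zz)/Q\ge(1-\delta)f_i(\zz).\qedhere
\]
\end{proof}

\section{Reduction from {\sc Pure-Circuit} to $\eps$-{\sc Market}}

We treat exchange markets ($\theta=1$) and Fisher markets ($\theta=0$) together. Fix a
{\sc Pure-Circuit} instance $\calC$, a market $\calF$ as in Section~\ref{inflate}, and rational
numbers $g\in[1,2]$ and $\eps\in[0,3/4]$ such that
\begin{equation}\label{gap}
\Delta:=g\,(\theta+1-\eps)-2\eps>0 .
\end{equation}
Set
\[
L=1-\eps,\qquad U=1+\eps,\qquad \tau=\frac1{\max\{8,\lceil 9/\Delta\rceil\}},\qquad c=L-\tau .
\]
Then $1/8\le c<1$, and
\begin{equation}\label{gain}
g(1-\tau)(\theta+c)\ \ge\ g(\theta+L)-6\tau\ \ge\ 2\eps+3\tau\ \ge\ (1+\tau)(U-c).
\end{equation}
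We first turn $\calC$ into a network, and then turn the network into a market $\calM$.

\subsection{Setting up the Network}

A \emph{network} is a directed graph without loops. Its vertices are called \emph{blocks} and
its edges \emph{links}. Each block $B$ has a \emph{scale} $s(B)\in(0,1]$. Each link has a
\emph{size} $h>0$, and is either a \emph{repeater} or an \emph{inverter}. An inverter also has a
\emph{cap} $a>0$ and a \emph{threshold} $t\in(0,1]$. We require that, for every block,
\begin{enumerate}
\item at most two links enter it;
\item the caps of the inverters leaving it sum to at most $c$; and
\item at most $\theta$ repeaters leave it.
\end{enumerate}
A \emph{weak link} is an inverter $B\to C$ of size $2$, with $a\ge c/2$, $t\ge1/2$ and
$s(C)\le2^{-7}s(B)$. Unless we say otherwise, a weak link has cap $c/2$ and threshold $1$.

\subsubsection{Wires}

Let $N=28/\tau$ and $\rho=(1+\tau)^{-N}$, so that $e^{-28}\le\rho\le2^{-28}$. A \emph{wire} has
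the following blocks, where $0\le d\le N$ and $b\in\{0,1\}$:
\[
\begin{array}{c|cccc}
\text{block} & A & A' & R_{d,b} & Z_b\\ \hline
\text{scale} & \ 2^{14}\rho\ & \ 2^{7}\rho\ & \ (1+\tau)^d\rho\ & \ 2^{21}\rho\
\end{array}
\]
It has the following links:
\begin{enumerate}
\item weak links $A\to A'$, $A\to R_{0,0}$ and $A'\to R_{0,1}$;
\item for $1\le d\le N$ and each $b$, an inverter $R_{d-1,1-b}\to R_{d,b}$ with cap $c$,
threshold $1$ and size $c\,(U-c)/(\theta+c)$;
\item if $\theta=1$, then for $1\le d\le N$ and each $b$, a repeater $R_{d-1,b}\to R_{d,b}$ of
size $(U-c)/(\theta+c)$; and
\item for each $b$, a weak link $R_{N,1-b}\to Z_b$ with cap $c$.
\end{enumerate}
Note that exactly one inverter leaves each $R_{d,b}$, and it has cap $c$ and threshold $1$.

\subsubsection{Gates}

Each variable $v$ of $\calC$ gets its own wire, whose blocks we mark with the superscript $v$.
\begin{enumerate}
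\item For a NAND gate with inputs $v_1,v_2$ and output $v_3$, we add weak links
$Z^{v_1}_1\to A^{v_3}$ and $Z^{v_2}_1\to A^{v_3}$.
\item For a PURIFY gate with input $v_1$ and outputs $v_2,v_3$, we add a weak link
$Z^{v_1}_0\to A^{v_2}$ with threshold $1$, and a weak link $Z^{v_1}_0\to A^{v_3}$ with
threshold $1/2$.
\end{enumerate}
Every variable is an input of one gate and an output of one gate, so the three requirements on a
network are met.

\subsection{Setting up the Market}\label{market}

Each block consists of a copy of the $k$ goods of $\calF$, each with supply $1$. If $\theta=1$,
there is one more good, money. Let $s_*$ be the smallest scale in the network, and set
\[
p_{\min}=\frac{\tau^2s_*}{2k},\qquad p_{\max}=16\sigma,\qquad
\Lambda=\frac{2\sigma p_{\max}}{p_{\min}},\qquad \mu=\frac{p_{\min}}{2p_{\max}} .
\]
All endowments and PLC functions not mentioned below are zero.

\subsubsection{Traders of a link}

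A link $\ell:B\to C$ of size $h$ has one trader $T_{\ell,i}$ for each buyer $i$ of $\calF$. Her
utility for a bundle $\xx$ of goods from $C$ is $h\,f_i(\xx/h)$. This function is additively
separable, and has the same slopes as $f_i$. The rest of her description depends on the type of
the link.
\begin{enumerate}
\item If $\ell$ is an inverter with cap $a$ and threshold $t$, she owns $e_i\,a\,t\,s(B)$ units
of money. For each good of $B$, her PLC function has slope $\Lambda$ on $[0,e_ia]$ and slope
$\mu$ afterwards.
\item If $\ell$ is a repeater, she owns $e_i$ units of each good of $B$. Her PLC function for
money has slope $\Lambda$ on $[0,e_i\tau s(B)]$ and slope $1$ afterwards.
\end{enumerate}

\subsubsection{Traders of a good}

Every good of a block $B$ has a \emph{small buyer}, who owns $\tau^2s(B)/k$ units of money and
has a linear utility of slope $1$ for this good. If $\theta=1$ and no repeater leaves $B$, then
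the good also has a \emph{seller}, who owns its one unit and has a linear utility of slope $1$
for money.

If $\theta=0$, nobody owns goods of a block and nobody wants money. We then read the endowments
of money as budgets, and $\calM$ is a Fisher market. In this case ``$\eps$-clearing'' will simply
mean ``$\eps$-approximate equilibrium''.

If $\theta=1$, then $\calM$ is a market with money. To see that it is strongly connected, divide
the traders into owners of money and owners of other goods. The latter are all strictly monotone
in money, so there is an edge from each trader of the first kind to each trader of the second.
Each trader of the first kind is strictly monotone in a good of some block, so she has an
incoming edge from the second kind. Each trader of the second kind has an edge to a small buyer.

In both cases, $\calM$ can be built in time polynomial in $1/\tau$ and in the sizes of $\calC$,
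$\calF$, $g$ and $\eps$. It is $2$-linear if $\calF$ is.

\subsection{From Approximate Market Equilibria to Solutions of the Circuit}

Let $\pp$ be an $\eps$-clearing vector of $\calM$. For a block $B$, let $\pp_B$ be the vector of
prices of its goods, and let $P(B)$ be their sum. We say that $B$ is
\[
\text{\emph{high} if } P(B)\ge s(B),\qquad\text{and}\qquad
\text{\emph{low} if } P(B)\le\tau s(B).
\]
A variable $v$ gets the value $b\in\{0,1\}$ if $Z^v_b$ is high and $Z^v_{1-b}$ is low. If neither
bit qualifies, it gets the value $\bot$. The next section proves the following theorem.

\begin{theo}\label{correct}
Either this assignment is a solution of $\calC$, or there is a block $B$ such that
$g\,\pp_B/s(B)$ is a $g$-cheap vector of $\calF$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
By increasing $\eps$, we may assume that it is rational. Take $\theta=1$, $g=1$ and
$\calF=\calF_0$, so that $\Delta=2-3\eps>0$ and $k=m=\sigma=1$. Since $\calF_0$ has no $1$-cheap
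vector, every $\eps$-approximate equilibrium of $\calM$ yields a solution of $\calC$. Each trader
owns one good and wants at most two. All slopes of nonzero PLC functions lie in $[\mu,\Lambda]$,
and these two numbers depend only on $\eps$. Multiplying all utilities by $1/\mu$ makes $\calM$
$(\Lambda/\mu)$-bounded. The result follows from Theorem~\ref{pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{beyond}]
Let $I$ be an instance of a PPAD-complete problem. We reduce $I$ twice: to an instance $\calC$ of
{\sc Pure-Circuit} by Theorem~\ref{pure}, and to a pair $(\calF,\delta)$ by
Theorem~\ref{bundles}. We may assume that $\delta\le1/2$ is rational. For the unconditional
statements, $1/\delta$ is polynomially bounded, and we put $\gamma=0$. Under the PCP conjecture,
$\delta$ is a constant, and we put $\gamma=\delta/6$.

For $\theta\in\{0,1\}$, let $g=1+\delta$ and $\eps=(1+\theta)/3+\gamma\le3/4$. Then
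\[
\Delta=\frac{2(1+\theta)\delta}{3}-(3+\delta)\gamma\ \ge\ \frac{\delta}{12},
\]
so $\calM$ can be built in polynomial time. Given an $\eps$-approximate equilibrium of $\calM$,
we test each of the vectors $g\,\pp_B/s(B)$. If one is $g$-cheap, Property~\ref{cheap} gives a
$\delta$-optimal equilibrium of $\calF$. Otherwise Theorem~\ref{correct} gives a solution of
$\calC$. Either one yields a solution of $I$.
\end{proof}

\section{Correctness of the Reduction}

Fix an $\eps$-clearing vector $\pp$, together with optimal bundles for which the demand for each
good of each block lies in $[L,U]$. Every good of a block has a positive price, since otherwise
its small buyer has no optimal bundle. So the greedy rule applies to all traders. Throughout this
section we assume that
\begin{equation}\label{nocheap}
\text{there is no block $B$ for which $g\,\pp_B/s(B)$ is $g$-cheap.}
\end{equation}
Lemmas~\ref{range}--\ref{high} hold for the market built from any network.

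\subsection{The Behavior of the Traders}

We first bound the prices. The bounds are crude, but they determine the order in which each
trader makes her purchases.

\begin{lemm}\label{range}
The price $p$ of any good of a block $B$ satisfies $p_{\min}\le\tau^2s(B)/(2k)\le p\le p_{\max}$.
\end{lemm}

\begin{proof}
The small buyer demands $\tau^2s(B)/(kp)\le U\le2$ units, which gives the lower bound.

For the upper bound we may assume that $p>\sigma$. A trader of a repeater entering $B$ does not
buy the good, because its rate is below $1$ and she has an unbounded segment of rate $1$ for
money. The only other traders who want the good are its small buyer and the traders of inverters
entering or leaving $B$. Their total income is at most $1+2c+c\le4$. Hence $L\le4/p$, and
$p\le16$.
\end{proof}

Write $x^+=\max\{x,0\}$. The \emph{offer} of a link $\ell:B\to C$ is
\[
o_\ell=\begin{cases}
a\,\big(t\,s(B)-P(B)\big)^+ & \text{if $\ell$ is an inverter with cap $a$ and threshold $t$,}\\[2pt]
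\big(P(B)-\tau s(B)\big)^+ & \text{if $\ell$ is a repeater.}
\end{cases}
\]

\begin{lemm}\label{behave}
Let $\ell:B\to C$ be a link and let $i$ be a buyer of $\calF$.
\begin{enumerate}
\item $T_{\ell,i}$ spends at most $e_io_\ell$ on the goods of $C$, with equality if $C$ is not high.
\item If $\ell$ is an inverter, then $T_{\ell,i}$ buys at most $e_ia$ units of each good of $B$,
with equality if $P(B)\le t\,s(B)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma~\ref{range}, all her segments for goods of $C$ have rate at most $\sigma/p_{\min}$. One
of them is unbounded and has slope at least $1$, and hence rate at least $1/p_{\max}$.

Suppose that $\ell$ is an inverter. Her segments of slope $\Lambda$ have rate at least
$\Lambda/p_{\max}>\sigma/p_{\min}$, and those of slope $\mu$ have rate at most
$\mu/p_{\min}<1/p_{\max}$. So she never buys the latter. She begins with the former, which cost
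$e_iaP(B)$ in total, and spends on $C$ whatever is left of her income $e_i\,a\,t\,s(B)$. This
proves both claims.

Suppose that $\ell$ is a repeater. Her income is $e_iP(B)$. She begins with her first segment for
money, which has rate $\Lambda>\sigma/p_{\min}$ and costs $e_i\tau s(B)$. This leaves her with
$e_io_\ell$. If $C$ is not high, all its prices are below $1$. Then she has an unbounded segment
in $C$ of rate above $1$, and buys no more money.
\end{proof}

\subsection{Relations between Offers and Prices}

The lower bound on demand forces prices down, and the upper bound forces them up.

\begin{lemm}\label{low}
If every link entering a block $C$ has offer $0$, then $C$ is low.
\end{lemm}

\begin{proof}
Consider a good of $C$ with price $p$. By Lemma~\ref{behave}, the traders of the links entering
$C$ do not buy it, and the traders of the inverters leaving $C$ buy at most $c$ units. So its
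small buyer gets at least $L-c=\tau$ units, which means that $p\le\tau s(C)/k$. Now sum over the
$k$ goods.
\end{proof}

Call a link $\ell:B\to C$ of size $h_\ell$ \emph{active} if $o_\ell\ge h_\ell\,s(C)/g$. Let
$\kappa(C)$ be the sum of the caps of the inverters that leave $C$ and have threshold $1$.

\begin{lemm}\label{high}
If the sizes of the active links entering a block $C$ sum to $H\ge U-\kappa(C)$, then $C$ is high.
\end{lemm}

\begin{proof}
Suppose that $P(C)<s(C)$, and let $\qq=g\,\pp_C/s(C)$. The entries of $\qq$ sum to less than $g$.
By Lemma~\ref{behave}, the traders of the inverters leaving $C$ buy at least $\kappa(C)$ units of
each good of $C$. So the traders of the links entering $C$ together get at most
$U-\kappa(C)\le H$ units of each.

Let $\ell$ be an active link entering $C$. By Lemma~\ref{behave}, $T_{\ell,i}$ spends at least
$e_ih_\ell\,s(C)/g$ on $C$. Since her utility is additively separable, her purchase from $C$
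maximizes $h_\ell f_i(\cdot/h_\ell)$ for the amount that she spends there. Shrink this purchase
to a bundle $\zz_{\ell,i}$ that is optimal for the amount $e_ih_\ell\,s(C)/g$. Then
$\zz_{\ell,i}/h_\ell$ is an optimal bundle for buyer $i$ of $\calF$ at the prices $\qq$.

The optimal bundles of a buyer form a convex set. Hence
\[
\yy_i=\sum_{\ell}\frac{h_\ell}{H}\cdot\frac{\zz_{\ell,i}}{h_\ell},
\]
where the sum is over the active links entering $C$, is also optimal for buyer $i$ at $\qq$.
Finally, $\sum_i\yy_i=\sum_{\ell,i}\zz_{\ell,i}/H\le\one$. So $\qq$ is $g$-cheap, contradicting
(\ref{nocheap}).
\end{proof}

\begin{coro}\label{weak}
Let $B\to C$ be a weak link with threshold $t$. If $P(B)\le(t-1/4)\,s(B)$, and in particular if
$B$ is low, then $C$ is high.
\end{coro}

\begin{proof}
The offer is at least $(c/2)\,s(B)/4\ge s(B)/64\ge2s(C)$. So the link is active, and its size is
$2\ge U$. Lemma~\ref{high} applies. A low block meets the hypothesis because $\tau\le1/8$ and
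$t\ge1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{correct}}

Say that a pair of blocks $(B_0,B_1)$ \emph{carries} the bit $b$ if $B_b$ is high and $B_{1-b}$ is
low. We use the following property of wires, which is proved afterwards.

\begin{prope}\label{wire}
In any wire, if $A$ is high, then all the pairs $(R_{d,0},R_{d,1})$ and the pair $(Z_0,Z_1)$ carry
$1$. If $A$ is low, they all carry $0$.
\end{prope}

\begin{proof}[Proof of Theorem~\ref{correct}]
Under assumption (\ref{nocheap}), we check every gate. By Property~\ref{wire}, a variable $v$ has
value $1$ if $A^v$ is high, and value $0$ if $A^v$ is low.

Consider a NAND gate with inputs $v_1,v_2$ and output $v_3$. If an input $v$ has value $0$, then
$Z^v_1$ is low, and $A^{v_3}$ is high by Corollary~\ref{weak}. If both inputs have value $1$, then
both links entering $A^{v_3}$ have offer $0$, and $A^{v_3}$ is low by Lemma~\ref{low}.

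Consider a PURIFY gate with input $v_1$ and outputs $v_2,v_3$, and let $Z=Z^{v_1}_0$. If $v_1$ has
value $1$, then $Z$ is low, so $A^{v_2}$ and $A^{v_3}$ are high. If $v_1$ has value $0$, then $Z$
is high, so $A^{v_2}$ and $A^{v_3}$ are low. Whatever the value of $v_1$, one of two cases occurs.
If $P(Z)\le s(Z)/2$, then $A^{v_2}$ is high by Corollary~\ref{weak}. If $P(Z)\ge s(Z)/2$, then
$A^{v_3}$ is low by Lemma~\ref{low}. So some output is in $\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Property~\ref{wire}]
We start with Lemma~\ref{low} and Corollary~\ref{weak}. If $A$ is high, then $A'$ and $R_{0,0}$
are low, and so $R_{0,1}$ is high. If $A$ is low, then $A'$ and $R_{0,0}$ are high, and so
$R_{0,1}$ is low. This settles $d=0$.

Suppose that $(R_{d-1,0},R_{d-1,1})$ carries $b$, and let $s$ be the scale of these two blocks.
The block $R_{d,1-b}$ is entered by an inverter from a high block and, if $\theta=1$, by a
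repeater from a low block. Their offers are $0$, so $R_{d,1-b}$ is low.

The block $R_{d,b}$ is entered by an inverter from a low block, with offer at least $c(1-\tau)s$.
If $\theta=1$, it is also entered by a repeater from a high block, with offer at least
$(1-\tau)s$. For each of these links, (\ref{gain}) gives
\[
\frac{o_\ell}{h_\ell}\ \ge\ \frac{(1-\tau)(\theta+c)}{U-c}\,s\ \ge\ \frac{(1+\tau)s}{g}
\ =\ \frac{s(R_{d,b})}{g}.
\]
So they are active. Their sizes sum to $U-c$, and $\kappa(R_{d,b})=c$. By Lemma~\ref{high},
$R_{d,b}$ is high.

By induction, $(R_{N,0},R_{N,1})$ carries $b$. Then $Z_b$ is high by Corollary~\ref{weak}, and
$Z_{1-b}$ is low by Lemma~\ref{low}.
\end{proof}

\appendix
\section{Proof of Theorem \ref{stable}}\label{app}

We keep the notation $L=1-\eps$ and $U=1+\eps$. For the first part, we join the two markets into
one, adding traders who pull the two price vectors together. We need the following existence
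theorem.

\begin{theo}[Maxfield \cite{Max}, in the form used in \cite{CDDT}]\label{quasi}
Suppose that all utility functions of an exchange market are continuous and quasi-concave, and
that none attains a maximum. Then there are nonzero prices and bundles such that demand is at
most supply, with equality for goods of positive price, and each trader either has an optimal
bundle, or has zero income and a bundle of zero cost.
\end{theo}

\begin{lemm}\label{couple}
Let $\calM$ and $\calM'$ be markets with money that differ only in the endowments of money, and
let $0<\beta<\eps<1$. There are $\eps$-clearing vectors $\pp$ and $\pp'$, and optimal bundles
with total demands $X_j,X'_j\in[L,U]$, such that for all $j\ge1$,
\[
p_j<p'_j\ \Longrightarrow\ X'_j=U,\ X_j\le L+\beta;\qquad
p_j>p'_j\ \Longrightarrow\ X_j=U,\ X'_j\le L+\beta .
\]
\end{lemm}

\begin{proof}
Form one market from the traders of both. It has a common money $G_0$, of total supply $W$, and
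separate copies $G_j$ and $G'_j$ of every other good. For each $j\ge1$, add a \emph{balancer} who
owns $\eps$ units of $G_j$ and $\eps$ units of $G'_j$, and whose utility is
\[
\min\big\{\,x_j+x'_j,\ \ 2\eps-\beta+\beta x_0/W\,\big\}.
\]
The supply of each of $G_j$ and $G'_j$ is now $U$. Apply Theorem~\ref{quasi}.

Some good has a positive price, so some original trader has a positive income. All goods in which
she is strictly monotone have positive prices, and so their owners have positive incomes. By
strong connectivity, all traders of her market have positive incomes. Hence money has a positive
price, and the same argument then applies to the other market. So all original traders hold
optimal bundles, and we may scale the prices so that $p_0=1$. No trader pays for a good on which
her utility does not depend, and we discard any such goods that are held for free.

Let $X_j$ and $X'_j$ be the amounts of $G_j$ and $G'_j$ held by the original traders. Both are at
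most $U$. By symmetry, assume that $p_j\le p'_j$.

If $p_j>0$, the balancer can afford $2\eps$ units of $G_j$, so her optimal bundle makes the two
terms of the minimum equal. Since $0\le x_0\le W$, she buys between $2\eps-\beta$ and $2\eps$
units of $G_j$ and $G'_j$ together. Hence $X_j,X'_j\ge L$. If moreover $p_j<p'_j$, she buys no
$G'_j$, so $X'_j=U$ and $X_j\le L+\beta$.

If $0=p_j<p'_j$, she buys no $G'_j$ and takes at least $2\eps-\beta$ units of $G_j$. Again
$X'_j=U$ and $X_j\le L+\beta$.

Finally, if the demand $X_j$ or $X'_j$ for a good of price zero is below $L$, we raise it to $L$
by giving the good to any trader of its market. Her bundle remains optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
First let $2/3<\eps<1$. Apply Lemma~\ref{couple} with $\beta=(3\eps-2)/4$, and let $\xx_i$ and
$\xx'_i$ be the two bundles of trader $T_i$. By linear programming duality, there is a multiplier
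$\lambda_i$ such that $x_{i,j}$ maximizes $r_{i,j}(x)-\lambda_ip_jx$ over $x\ge0$, for every
$j\ge0$. Since $T_i$ is strictly monotone in some good, $\lambda_i>0$ and she spends her whole
income. Define $\lambda'_i$ in the same way. Adding the two optimality conditions gives
\begin{equation}\label{mono}
(\lambda'_ip'_j-\lambda_ip_j)(x'_{i,j}-x_{i,j})\le0 .
\end{equation}
Let $\chi_i\in\{-1,0,1\}$ be the sign of $\lambda_i-\lambda'_i$, and let
$d_{i,j}=p'_jx'_{i,j}-p_jx_{i,j}$. The sum $\sum_{j\ge0}d_{i,j}$ is the change in the income of
$T_i$. As all goods other than money have supply $1$,
\begin{equation}\label{income}
\sum_{j\ge0}\sum_i\chi_id_{i,j}\ \le\ \|\pp-\pp'\|_1+D .
\end{equation}

We now bound the inner sum from below. If $p_j=p'_j$, which includes the case $j=0$, then
$\chi_id_{i,j}\ge0$ for all $i$ by (\ref{mono}). Suppose that $p_j<p'_j$. If $\chi_i\le0$, then
(\ref{mono}) gives $x'_{i,j}\le x_{i,j}$, and so $d_{i,j}\le(p'_j-p_j)x_{i,j}$. Therefore
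\begin{align*}
\sum_i\chi_id_{i,j}&=\sum_id_{i,j}-\sum_i(1-\chi_i)d_{i,j}\\
&\ge(p'_jU-p_jX_j)-2(p'_j-p_j)X_j\ \ge\ (U-2L-2\beta)\,|p'_j-p_j| .
\end{align*}
Exchanging the two markets changes the signs of both $\chi_i$ and $d_{i,j}$, so the same bound
holds when $p_j>p'_j$. We have $U-2L-2\beta-1=(3\eps-2)/2$. With (\ref{income}), this gives
$\|\pp-\pp'\|_1\le2D/(3\eps-2)$.

Now let $\eps<2/3$. By increasing $\eps$, we may assume that it is rational. Take $\theta=1$,
$g=1$ and $\calF=\calF_0$, so that (\ref{nocheap}) always holds. The definition of a wire and the
proof of Property~\ref{wire} are valid for every integer $N\ge28/\tau$. Take one wire with $N$
large, add a block $B$ of scale $2^{21}\rho$, and add a weak link $B\to A$. Let $\calM$ be the
market that Section~\ref{market} builds from this network. Let $\calM'$ be the market obtained
when the threshold of the link $B\to A$ is changed from $1$ to $\tau^2/2$. These are markets with
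money at distance at most $2^{21}\rho$, which tends to $0$ as $N$ grows.

Consider any $\eps$-clearing vectors of the two markets. In $\calM$, the block $B$ is low by
Lemma~\ref{low}, so $A$ is high by Corollary~\ref{weak}. In $\calM'$, the link $B\to A$ has offer
$0$ by Lemma~\ref{range}, so $A$ is low. By Property~\ref{wire}, the single good of $R_{N,1}$
costs at least $1$ in $\calM$, and at most $\tau\le1/8$ in $\calM'$.
\end{proof}

\end{document}
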